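# A bus-coupled quantum annealer with exact couplings and optimal scaling via random phase modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase modulation of $N$ oscillators that share one bus resonator yields a fully programmable quantum annealer with a linear number of components. The existing design does so at the price of weak, approximate couplings: on dense problems only a fraction of order $1/N$ of the native coupling survives. Pulse-based methods retain more, but their exact constructions use of order $N^2$ pulses per cycle. We prove that any Ising matrix can be programmed exactly by continuous phase waveforms with $O(N)$ linear segments per period, and with frequency excursions of $O(N)$ times the Floquet frequency. On dense random problems the surviving fraction is of order $1/\sqrt N$, and is asymptotically within a factor arbitrarily close to $\pi/4$ of the maximum. We also prove a speed limit for a single bus, which the resulting coupling rate matches up to a constant, and an error bound for the interacting annealer under a randomized version of the waveform. For Sherrington–Kirkpatrick problems, the scaling of the required cavity-photon lifetime improves by a factor of $\sqrt N$.

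## I. Introduction

A quantum annealer searches for the ground state of an Ising problem, which for $N$ spins may contain $N(N-1)/2$ independent couplings. Hardware rarely offers that many couplers, and the usual remedies consume of order $N^2$ qubits. Among annealers built from Kerr parametric oscillators [2], the parity architecture has this overhead [3], while an inductive shunt avoids it by giving up full programmability [4].

Onodera, Ng and McMahon [1] proposed coupling all the oscillators to one bus and programming the time-averaged interactions by phase modulation. Their oscillators are evenly spaced in frequency, and the amplitudes of $N-1$ modulation harmonics per oscillator are found numerically. The cost is measured by the ratio $\eta$ of programmed to native coupling. For a 3% coupling error they find $\eta\propto1/N$ on Sherrington–Kirkpatrick (SK) problems, $1/(N\log N)$ on dense MAX-CUT, and $1/\log N$ on cubic MAX-CUT.

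The same algebraic problem arises in Hamiltonian engineering with local pulses. Spectral bounds on the time overhead and the number of pulses go back to Ref. [5], and linear programming gives exact sequences [6]. The closest work is that of Friese, Kum, Harrow and Kliesch [7]. They obtain strong couplings by rounding correlated Gaussian vectors to phases, after inverting the distortion caused by the rounding, a device also used in radar waveform design [8]. Their exact solutions use a number of pulses proportional to the number of native couplings, which is of order $N^2$ for a bus. At fixed bandwidth such a cycle is $N$ times longer than that of Ref. [1].

Thus the known exact methods have long cycles, and the known short cycles have weak, approximate couplings. We construct waveforms that are exact, strong and short at once. Gaussian rounding supplies a first approximation. The main new ingredient is a correction step that removes the error in all $N(N-1)/2$ couplings using only $O(N)$ further segments.

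## II. Results

Let $C$ be a real symmetric matrix with zero diagonal and $\max|C_{ij}|=1$. The desired annealer is

$$\hat H_{\rm static}=\sum_i\hat h_i(t)-\lambda_{\rm C}\sum_{i\ne j}C_{ij}\hat a_i^\dagger\hat a_j ,\tag{1}$$

where $\hat h_i$ contains the detuning, the Kerr nonlinearity $\chi$ and the parametric drive of oscillator $i$. We use the dispersive model of Ref. [1],

$$\hat H_{\rm dyn}=\sum_i\hat h_i(t)-\lambda_{\rm J}\sum_{i\ne j}z_i(t)\bar z_j(t)\,\hat a_i^\dagger\hat a_j,\qquad z_i=e^{\mathrm i\phi_i}.\tag{2}$$

Here $\lambda_{\rm J}=g^2/\Delta>0$, with $g$ the bus coupling and $\Delta$ the bus detuning. Our oscillators share one center frequency, and oscillator $i$ deviates from it by $\dot\phi_i$. We write $W$ for the largest allowed deviation.

If $z(t)$ has period $P=2\pi/\Lambda$, the time-averaged couplings of (2) equal those of (1) precisely when

$$G:=\frac1P\int_0^Pz(t)z(t)^\dagger\,dt=I+\eta C,\qquad\eta=\frac{\lambda_{\rm C}}{\lambda_{\rm J}}.\tag{3}$$

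Because $G$ is positive semidefinite, every waveform obeys $\eta\le1/|\lambda_{\min}(C)|$ [5]. To state what is achievable, we allow a uniform part $p\in[0,1]$ of the couplings to be split off. With $\mathbf 1$ the all-ones vector and $\|\cdot\|$ the operator norm, set

$$C_p=C-p(\mathbf 1\mathbf 1^T-I),\qquad\frac1{\eta_p}=\frac4\pi\|C_p\|+\frac{1+3p}2 .\tag{4}$$

**Theorem 1 (exact programming).** For each $\epsilon\in(0,1)$ there is a constant $K_\epsilon$ with the following property. For all $N\ge2$, $C$, $p$, $\Lambda$ and $0<\eta\le(1-\epsilon)\eta_p$, Eq. (3) has an exact solution whose phases are continuous and piecewise linear, have at most $K_\epsilon N$ segments per period, and satisfy $|\dot\phi_i|\le K_\epsilon N\Lambda$.

The proof gives a randomized algorithm that, for fixed $\epsilon$, solves (3) to accuracy $\delta$ in a number of arithmetic operations polynomial in $N$ and $1/\delta$. It also gives exact sequences of $O(N)$ instantaneous phase pulses, where Ref. [7] guarantees $O(N^2)$. The linear segment count is optimal, and so is the linear frequency excursion when $\|G\|$ is bounded (Section S2 C).

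The table evaluates (4) at large $N$ for the three problem classes of Ref. [1]. The last column is the ratio of the formulas in the third and second columns.

| Class | $\eta$ in Ref. [1] (3% error) | $\eta_p$ (exact) | Upper bound | Ratio at $N=1000$ |
|---|---|---|---|---|
| SK7 | $0.8/N$ | $0.61/\sqrt N$ | $0.78/\sqrt N$ | 24 |
| Dense MAX-CUT | $1.2/[N(1+\log N)]$ | $0.79/\sqrt N$ | $1/\sqrt N$ | 160 |
| Cubic MAX-CUT | $0.12/(1+\log N)$ | $0.23$ | $0.35$ | 15 |

A larger $\eta$ would be of little use if it demanded a larger Floquet frequency. This needs checking, since the instantaneous coupling matrix has norm about $N\lambda_{\rm J}$. We first consider the linear network, $\hat h_i=0$. Let $U(t)$ be its transfer matrix, defined by $\hat a(t)=U(t)\hat a(0)$, and measure the error per oscillator in the Hilbert–Schmidt norm:

$$\mathcal E(t)=N^{-1/2}\,\|U(t)-e^{\mathrm i\lambda_{\rm C}Ct}\|_{\rm HS}.$$

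**Theorem 2 (Floquet error).** There is an absolute constant $K$ such that every periodic solution of (3) satisfies $\mathcal E(t)\le K(\lambda_{\rm J}\|G\|)^2t/\Lambda$ at multiples of the period.

The problem acts on the oscillators at the rate $\omega_{\rm C}:=\lambda_{\rm C}\|C\|$. Take $p=0$ and $\eta=\eta_0/2$. Then $\|G\|\le2$, and $\omega_{\rm C}$ is within a constant factor of $\lambda_{\rm J}$. Theorems 1 and 2 therefore achieve $\mathcal E(1/\omega_{\rm C})\le\delta$, for every $C$ and $\delta\in(0,1)$, at a rate

$$\omega_{\rm C}\ge c\,\delta\,W/N,\tag{5}$$

with $c>0$ an absolute constant. No control strategy improves on this scaling, even one that tunes oscillators into resonance with the bus.

**Theorem 3 (speed limit).** Consider $N\ge200$ linear oscillators that exchange photons with one bus mode through fixed couplings $|g_i|\le g_{\max}$. Let the bus frequency vary arbitrarily, and let the oscillator frequencies vary arbitrarily within $\pm W$ of a common value. Suppose that $\|C\|_{\rm HS}^2\ge N\|C\|^2/5$, and that $\mathcal E(1/\omega_{\rm C})\le0.08$ after arbitrary local phase corrections. Then

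$$\omega_{\rm C}\le\min\left(\frac{200\,W}N,\ \frac{100\,g_{\max}}{\sqrt N}\right).\tag{6}$$

The first bound also holds in the dispersive model, for any $\lambda_{\rm J}$.

The condition on $C$ holds for all cubic graphs and for typical large SK7 instances. The second bound is the analogue of the $\sqrt N$ routing bound for free particles on a star graph [9]. The first bound applies however strong the bus coupling is.

For the interacting annealer, a periodic waveform calls for the usual condition $\Lambda\gg\chi$, which restricts $\chi$ to order $W/N$. This restriction disappears if the Gaussian-rounding waveform is drawn afresh for each run and never repeated. The idea is that of random decoupling and randomized compiling [10]. A bound in terms of the norm of the Hamiltonian would be too weak here, and we prove a sharper one.

**Theorem 4 (interacting annealer).** Truncate each oscillator at $n\ge1$ photons, and let $\|\hat h_i(t)\|\le\Omega$. For $\eta\le(1-\epsilon)\eta_0$, the random waveform of Section S1 with cell length $\tau=20\pi/(\epsilon W)$ has $|\dot\phi_i|\le W$. For every initial state and every multiple $T$ of $\tau$,

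$$1-\mathbb E\,|\langle\psi_{\rm static}(T)|\psi_{\rm dyn}(T)\rangle|^2\le N\Gamma T,\qquad\Gamma=K_\epsilon\,\frac{n\lambda_{\rm J}(nN\lambda_{\rm J}+\Omega)}W .\tag{7}$$

Thus $\Gamma$ is an error rate per oscillator, which can be compared with the photon-loss rate $\kappa$.

We now apply the hardware limits $g\le g_{\max}$ and $\Delta\le\Delta_{\max}$ (Section S5). Reference [1] sets $\lambda_{\rm C}=4\chi/N$ for SK7 and requires $\kappa=\chi/10$. A stricter requirement is $\kappa\lesssim\omega_{\rm C}$, so that the problem acts within one photon lifetime. The required lifetime $T_{\rm cav}=1/(2\kappa)$ for SK7 scales as follows.

| Requirement | Ref. [1] | This work |
|---|---|---|
| $\kappa=\chi/10$ | $\max(N/\Delta_{\max},\ \sqrt N/g_{\max})$ | $\max(\sqrt N/\Delta_{\max},\ 1/g_{\max})$ |
| $\kappa\lesssim\omega_{\rm C}$ | $\max(N^{3/2}/\Delta_{\max},\ N/g_{\max})$ | $\max(N/\Delta_{\max},\ \sqrt N/g_{\max})$ |

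The gain is $\sqrt N$ under either requirement and either hardware limit. The second row matches the scaling of (6).

## III. Discussion

The $1/N$ coupling penalty of Ref. [1] can be reduced to $1/\sqrt N$ without adding components or lengthening the cycle by more than a constant factor. Positivity of $G$ forbids a further change of exponent. The reduction from $N^2$ to $N$ segments comes from using the phases as unknowns. A linear program adjusts one duration per segment, whereas a segment contains $N$ adjustable phases.

The results have three main limitations. First, the constants in our proofs are large and unoptimized, and we report no simulations. The values of $\eta$ are explicit, but the lifetime comparison concerns scaling and does not establish a particular lifetime at $N=1000$. Second, Theorems 1, 2 and 4 concern model (2), whose dispersive and rotating-wave approximations we adopt from Ref. [1]. Third, Theorem 3 constrains schemes that synthesize the hopping term itself. It does not cover gates that rely on the nonlinearity, and none of our bounds determines the annealing time a given problem needs.

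Equation (3) makes no reference to particle statistics. Theorem 1 therefore also programs real hopping matrices for fermions and XY couplings for spins. Its pulse version shows that every real correlation matrix within a fixed operator-norm distance of the identity is an average of $O(N)$ rank-one correlation matrices. It remains open whether the factor $\pi/4$ can be raised to $1$ for SK problems.

---

# Supplementary Materials

The derivations are arranged in five sections.

- Section S1 constructs random waveforms that satisfy (3) on average.
- Section S2 removes their sampling error and proves Theorem 1.
- Section S3 treats the linear network and proves Theorems 2 and 3.
- Section S4 treats the interacting annealer and proves Theorem 4.
- Section S5 derives the two tables.

We set $\hbar=1$. The letters $K$ and $c$ denote positive absolute constants, and $K_\epsilon$ depends only on $\epsilon$. Their values may change from line to line. The entrywise product of matrices is $\circ$. We use the standard concentration inequalities and net bounds of Ref. [11].

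## S1. Design principles for random waveforms

### A. Functions of correlated Gaussians

Let $R$ be a real positive semidefinite matrix with unit diagonal. We call centered, jointly Gaussian vectors $\xi_1,\dots,\xi_N\in\mathbb R^k$ *$R$-correlated* if $\mathbb E\,\xi_i\xi_j^T=R_{ij}I_k$. If $R\succeq\epsilon I$, we can write $\xi=\xi'+\sqrt\epsilon\,\xi''$, with $\xi''$ standard Gaussian and independent of $\xi'$.

**Lemma 1.** Suppose $\epsilon I\preceq R\preceq2I$.

(a) If $f$ is odd with $|f|\le1$, and $y\in\mathbb C^N$ is a unit vector, then $\sum_iy_if(\xi_i)$ has subgaussian norm at most $K_\epsilon$.

(b) If $F(\xi)$ is bounded and Hilbert-space valued, and $F^{(i)}$ is its value after $\xi_i''$ is resampled, then
$$\mathbb E\|F-\mathbb EF\|^2\le K_\epsilon\sum_i\mathbb E\|F-F^{(i)}\|^2 .$$

*Proof.* (a) We follow the splitting argument of Ref. [12]. Given $\xi'$, the terms are independent and bounded, so Hoeffding's inequality controls the deviation from the conditional mean. That mean is a centered $\epsilon^{-1/2}$-Lipschitz function of $\xi'$, whose covariance is at most $2I$. Gaussian concentration applies to it.

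(b) The Efron–Stein inequality bounds the variance given $\xi'$. For the conditional mean, the Gaussian Poincaré inequality gives the bound $2\sum_i\mathbb E\|\nabla_i\mathbb E[F|\xi']\|^2$. Here $\nabla_i\mathbb E[F|\xi']=\epsilon^{-1/2}\,\mathbb E[(F-F^{(i)})\xi_i''|\xi']$. By Bessel's inequality its squared norm is at most $\epsilon^{-1}\mathbb E[\|F-F^{(i)}\|^2|\xi']$. ∎

### B. The waveform and its mean

Divide time into cells of unit length. For each cell $m$, independently draw $R$-correlated points $\xi_{1m},\dots,\xi_{Nm}\in\mathbb R^2=\mathbb C$. In cell $m$, hold $z_i=\xi_{im}/|\xi_{im}|$ for a time $1-\gamma$. Then rotate it at constant speed along the shorter arc, reaching the next cell's value after a time $\gamma$. Thus $|\dot\phi_i|\le\pi/\gamma$.

At each time, $z_i$ is an odd function of $(\xi_{im},\xi_{i,m+1})$, and the function is the same for all $i$. Expanding it in Hermite polynomials gives

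$$\int_{\rm cell}\mathbb E\,z_i\bar z_j\,dt=\Phi(R_{ij}),\qquad\Phi(\rho)=\sum_{k\ \rm odd}c_k\rho^k,\quad c_k\ge0,\quad\sum_kc_k=1 .$$

Here $c_k$ is the time-averaged squared norm of the degree-$k$ part. During a hold, the linear part has squared norm $(\mathbb E|\xi|)^2/\mathbb E|\xi|^2=\pi/4$. Hence $c_1\ge(1-\gamma)\pi/4$. As in Ref. [7], we invert $\Phi$ entrywise.

**Lemma 2.** Let $B$ be real symmetric with zero diagonal and $|B_{ij}|\le\beta$. Let $\gamma=\epsilon/20$ and $0<\eta'\le(1-\epsilon)/(\frac4\pi\|B\|+\frac\beta2)$. Then there is a unit-diagonal $R$ with $\|R-I\|\le1-\epsilon/2$ and $\Phi(R_{ij})=\eta'B_{ij}$ for $i\ne j$.

*Proof.* Put $X=\eta'B/c_1$, so that $\|X\|<1$. Since $\Phi$ is an increasing bijection of $[-1,1]$, we may set $R_{ij}=\Phi^{-1}(\eta'B_{ij})$ for $i\neq j$. We have $|\Phi(\rho)|\ge c_1|\rho|$ and $|\Phi(\rho)-c_1\rho|\le(1-c_1)|\rho|^3$. Therefore $|R_{ij}|\le|X_{ij}|$ and

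$$|R_{ij}-X_{ij}|\le\frac{1-c_1}{c_1}|X_{ij}|^3\le\frac\pi8|X_{ij}|^3 .$$

The rows of $X$ have Euclidean norm at most 1, so each absolute row sum of $R-I-X$ is at most $\pi\eta'\beta/(8c_1)$. Thus

$$\|R-I\|\le\frac{\eta'}{c_1}\Big(\|B\|+\frac{\pi\beta}8\Big)\le\frac{1-\epsilon}{1-\gamma}\le1-\frac\epsilon2 .\qquad∎$$

### C. Sampling error

Let $S_m$ be the integral of $zz^\dagger$ over cell $m$, or over a fixed part of it. For a unit vector $y$, Lemma 1(a) shows that $y^\dagger S_my$ has subexponential norm at most $K_\epsilon$. The even-numbered $S_m$ are independent, as are the odd-numbered ones. Apply Bernstein's inequality to each family, and take a union bound over a $1/4$-net of at most $9^{2N}$ vectors. For $L\ge N$, with probability at least $0.99$,

$$\Big\|\sum_{m=1}^L(S_m-\mathbb ES_m)\Big\|\le K_\epsilon\sqrt{NL}.\tag{S1}$$

## S2. Exact solution of the Floquet design problem

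### A. The correction block

Let $u$ be an $N\times M$ matrix of independent uniform points on the unit circle. Its columns specify $M$ holds of unit length. Let $q(t)=1-|2t-1|$ on $[0,1]$, so that $\int q=1/2$ and $\int q^2=1/3$. We deform hold $m$ of oscillator $i$ into

$$u_{im}f(\theta_{im}),\qquad f(\theta)(t)=e^{\mathrm iq(t)\sin\theta}.$$

The endpoints are unchanged, and the phase velocity is at most 2. We regard the complex functions in $L^2[0,1]$ as a real Hilbert space, with $\langle v,w\rangle={\rm Re}\int v\bar w$.

**Lemma 3.** There are absolute constants $c_0,K_0>0$ such that, for $M\ge K_0N$, the following holds with probability at least $0.9$ over $u$. For every real symmetric $Y$ with zero diagonal and $\|Y\|\le c_0M$, there is $\theta\in\mathbb R^{N\times M}$ with

$$\sum_m\langle u_{im}f(\theta_{im}),u_{jm}f(\theta_{jm})\rangle=Y_{ij}\qquad(i\ne j).$$

*Proof.* We move $\theta$ by a Gaussian random walk. As in discrepancy algorithms [13], the steps lie in a subspace that leaves the constrained quantities unchanged to first order. We then correlate the steps of different oscillators so that the second-order change points toward $Y$.

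Fix $\zeta=1/200$. Step 4 will fix a small absolute constant $s$. We put $c_0=s/24$ and choose $K_0$ last.

*Properties of $u$.* For large $K_0$, with probability at least $0.9$, both of the following hold:

- (U1) $\|uu^\dagger-MI\|\le\min(\zeta,c_0)M$, and likewise with $u\circ u$ in place of $u$.
- (U2) For every $i$ and every real unit vector $y$ with $y_i=0$, $\ \sum_m\big|{\rm Im}\big(\bar u_{im}\sum_jy_ju_{jm}\big)\big|\ge M/3$.

Property (U1) follows from (S1) with $R=I$, since $u\circ u$ has the same law as $u$. For (U2), fix $i$ and $y$. The $M$ imaginary parts are independent and subgaussian, with second moment $1/2$ and fourth moment at most $3/4$. By Hölder's inequality their mean modulus is at least $1/\sqrt6>0.4$. The sum therefore exceeds $0.37M$ except with probability $e^{-cM}$. Under (U1) it is $\sqrt2M$-Lipschitz in $y$. A union bound over $i$ and over a $0.02$-net of at most $101^N$ vectors gives (U2). We now fix such a $u$.

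*State of the walk.* Let $f_\sigma(\theta)=\mathbb Ef(\theta+\sqrt\sigma\,\xi)$, with $\xi$ a standard real Gaussian. Pointwise in $t$, we have $|f_\sigma|\le1$, $|f_\sigma'|\le1$ and $|f''_\sigma|\le2$, where primes denote $\theta$-derivatives. For a state $(\theta,\sigma)$ define

$$w_{im}=u_{im}f_\sigma(\theta_{im}),\qquad d_{im}=u_{im}f_\sigma'(\theta_{im}),\qquad V_{ij}=\sum_m\langle w_{im},w_{jm}\rangle\quad(i\ne j),$$

and $V_{ii}=0$. The walk starts at $(0,s)$. Each step lowers $\sigma$ by $\mu$, where $s/\mu$ is an integer. We want $V=Y$ at $\sigma=0$. The initial value is $V^0=\|f_s(0)\|^2\,{\rm Re}(uu^\dagger-MI)$, so $\|V^0\|\le c_0M$.

Viewing $w(t)$ and $d(t)$ as $N\times M$ matrices, call a state *good* if

$$\int_0^1\Big(\|w(t)-u\|^2+\|d(t)-\mathrm iq(t)u\|^2\Big)dt\le\zeta^2M .\tag{S2}$$

The walk stops if it reaches a state that is not good. Steps 1–3 define a move from a good state.

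*Step 1: the constraints are well conditioned.* For each $i$, let $D_i$ be the $(N-1)\times M$ matrix with entries $\langle d_{im},w_{jm}\rangle$, $j\ne i$. For $y$ as in (U2), put $v_m=\sum_jy_jw_{jm}$ and $v_m^0=\sum_jy_ju_{jm}$. Then

$$(D_i^Ty)_m=\tfrac12{\rm Im}(\bar u_{im}v_m^0)+\langle d_{im}-\mathrm iqu_{im},v_m^0\rangle+\langle d_{im},v_m-v_m^0\rangle .$$

By Cauchy–Schwarz, (U1) and (S2), the moduli of the last two terms sum over $m$ to at most $(\sqrt2+1)\zeta M$. By (U2), $\sum_m|(D_i^Ty)_m|\ge(1/6-3\zeta)M\ge M/7$. Hence $D_iD_i^T\succeq(M/49)I$. Each column of $D_i$ has squared norm at most $N$. The projector $\Pi_i$ onto its row space therefore satisfies

$$(\Pi_i)_{mm}\le\ell:=49N/M .$$

*Step 2: steps of equal variance in the kernel.* We use the construction of Ref. [14]. Let $\Pi_i^\perp=I-\Pi_i$. Row $m$ of $\Pi_i^\perp\circ\Pi_i^\perp$ has diagonal entry $(1-(\Pi_i)_{mm})^2$, and its other entries sum to at most $(\Pi_i)_{mm}$. This matrix is thus within $3\ell$ of $I$ in the maximum-row-sum norm. For large $K_0$, the equation $(\Pi_i^\perp\circ\Pi_i^\perp)x=\mathbf 1$ has a solution with $|x_m-1|\le6\ell<1$. Put $A_i=\Pi_i^\perp\,{\rm diag}(\sqrt{x_m})$. Then

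$$D_iA_i=0,\quad(A_iA_i^T)_{mm}=1,\quad\|A_i\|^2\le2,\quad\|A_i-I\|_{\rm HS}\le\sqrt N+6\ell\sqrt M\le\zeta\sqrt M .\tag{S3}$$

*Step 3: choice of correlations.* Let $X$ be real symmetric with zero diagonal and $\|X\|\le1$. Independently for each $l\le M$, draw $(I+X)$-correlated points $\xi_{il}\in\mathbb C$, and set

$$\Delta\theta_{im}=\sqrt\mu\,\sum_l(A_i)_{ml}\,{\rm Re}(\bar u_{il}\xi_{il}).$$

By (S3), each $\Delta\theta_{im}$ is Gaussian with variance exactly $\mu$. The joint covariance is at most $4\mu I$, and $D_i\Delta\theta_i=0$. For $i\ne j$,

$$\mathbb E\sum_m\langle d_{im},d_{jm}\rangle\,\Delta\theta_{im}\Delta\theta_{jm}=\mu M\,Q_{ij}X_{ij},\tag{S4}$$

where

$$Q_{ij}=\frac1M\sum_{m,l}(A_i)_{ml}(A_j)_{ml}\,\langle d_{im},d_{jm}\rangle\,{\rm Re}(u_{il}\bar u_{jl}).$$

The matrix $Q$ is the Gram matrix of the vectors $\Psi_i=M^{-1/2}\big((A_i)_{ml}\,d_{im}\otimes u_{il}\big)_{m,l}$, with the tensor product taken over $\mathbb R$. Replacing $A_i$ by $I$ and $d_{im}$ by $\mathrm iqu_{im}$ gives vectors $\Psi_i^0$. Both families have norms at most 1, and $\|\Psi_i-\Psi_i^0\|\le2\zeta$ by (S2) and (S3). The Gram matrix of the $\Psi_i^0$ is

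$$Q^0_{ij}=\frac1{3M}\sum_m({\rm Re}\,u_{im}\bar u_{jm})^2=\frac16+\frac1{6M}{\rm Re}\sum_mu_{im}^2\bar u_{jm}^2 .$$

We use two standard inequalities for entrywise products:

$$\|B\circ X\|\le\|B\|\|X\|,\qquad\|(\langle a_i,b_j\rangle)\circ X\|\le\max_i\|a_i\|\max_j\|b_j\|\,\|X\| .$$

Together with (U1) and $I\circ X=0$, they give, for every $X$ with zero diagonal,

$$\|Q\circ X-X/6\|\le(4\zeta+\zeta/6)\|X\|\le\|X\|/12 .$$

The map $X\mapsto Q\circ X$ is therefore invertible on real symmetric matrices with zero diagonal, and its inverse has norm at most 12. We choose $X$ to solve

$$M\,Q\circ X=(Y-V^0)/s .\tag{S5}$$

Then $\|X\|\le24c_0/s=1$, as required.

*Step 4: the walk stays good.* Since $\Delta\theta_{im}$ has variance exactly $\mu$, we have $\mathbb Ef_{\sigma-\mu}(\theta_{im}+\Delta\theta_{im})=f_\sigma(\theta_{im})$, and likewise for $f'$. Thus $w(t)$ and $d(t)$ are martingales along the stopped walk, for each $t$.

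Fix unit vectors $y\in\mathbb C^N$ and $y'\in\mathbb C^M$. Because $\sum_{i,m}|y_iy'_m|^2=1$, the increments of $y^\dagger w(t)y'$ and $y^\dagger d(t)y'$ are 2-Lipschitz functions of $\Delta\theta$. They are therefore conditionally subgaussian with variance proxy $K\mu$. By the exponential maximal inequality, the probability that either quantity ever moves by more than $a$ from its initial value is at most $Ke^{-a^2/(Ks)}$. A union bound over nets for $y$ and $y'$ gives

$$\mathbb E\max_{\rm steps}\Big(\|w(t)-w^0(t)\|^2+\|d(t)-d^0(t)\|^2\Big)\le KsM ,$$

where $w^0$ and $d^0$ are the initial values. Also $|f_s(0)-1|\le\sqrt s$, $|f_s'(0)-\mathrm iq|\le2\sqrt s$ and $\|u\|^2\le2M$. The expected maximum of the left side of (S2) is thus at most $KsM$, with $K$ independent of $s$, $\mu$ and $K_0$. Choose $s=\zeta^2/(10K)$. By Markov's inequality, with probability at least $0.9$ every state is good and the walk reaches $\sigma=0$.

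*Step 5: the walk reaches the target.* Taylor's theorem gives $\Delta w_{im}=d_{im}\Delta\theta_{im}+e_{im}$ with $\|e_{im}\|\le K(\Delta\theta_{im}^2+\mu)$. The martingale property shows that $e_{im}$ has conditional mean zero. The terms of $\Delta V_{ij}$ that are linear in $\Delta\theta$ are $(D_i\Delta\theta_i)_j+(D_j\Delta\theta_j)_i=0$. What remains is

$$\Delta V_{ij}=\sum_m\big(\langle e_{im},w_{jm}\rangle+\langle w_{im},e_{jm}\rangle+\langle\Delta w_{im},\Delta w_{jm}\rangle\big).$$

Its root mean square is at most $KM\mu$. By (S4) and (S5), its conditional mean is $\mu(Y-V^0)_{ij}/s+O(M\mu^{3/2})$. Over at most $s/\mu$ steps, the biases total $O(M\sqrt\mu)$. The centered increments are orthogonal, so their sum also has root mean square $O(M\sqrt\mu)$. Hence, with probability at least $0.8$, the walk reaches $\sigma=0$ with

$$\|V-Y\|_{\rm HS}\le KNM\sqrt\mu .\tag{S6}$$

At $\sigma=0$, $V$ is a continuous periodic function of $\theta$, so its range is compact. Letting $\mu\to0$ shows that $Y$ lies in the range. ∎

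### B. Proof of Theorem 1

Let $M=K_1N$, with an integer $K_1\ge K_0$ to be chosen, and let $L=\lceil2(2M+3)/\epsilon\rceil$. Put

$$\nu=\frac4\pi\|C_p\|+\frac{1+p}2,\qquad T_0=\frac{L+2M+3}{1-\eta p},\qquad\eta'=\frac{\eta T_0}L .$$

Since $1/\eta_p=\nu+p$ and $\nu\ge p$, we have $\eta p\le1/2$ and $\eta/(1-\eta p)\le(1-\epsilon)/\nu$. Hence $\eta'\le(1-\epsilon/2)/\nu$. Lemma 2 applies with $B=C_p$, $\beta=1+p$, and $\epsilon/2$ in place of $\epsilon$.

The first half-period has length $T_0$ and consists of four parts:

1. A hold at $z=\mathbf 1$, of length $\eta pT_0$.
2. $L$ cells of the random waveform given by Lemma 2.
3. A correction block of $M$ holds at the columns of $u$, each followed by a rotation of unit length. Before deformation, this is the random waveform with $R=I$ and $\gamma=1/2$, slowed by a factor of two.
4. Three rotations of unit length that join these parts and return to $z=\mathbf 1$.

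Consider the off-diagonal part of ${\rm Re}\int zz^\dagger dt$. Part 1 contributes $\eta pT_0(\mathbf 1\mathbf 1^T-I)$, and part 2 has mean $\eta T_0C_p$. These add up to $\eta T_0C$.

Let $-Y$ be the sum of the fluctuation of part 2 and the contributions of the rotations in parts 3 and 4. The contribution from part 3 has mean zero. By (S1), with probability at least $0.98$,

$$\|Y\|\le K_\epsilon\sqrt{NL}+K\sqrt{NM}+3N\le K_\epsilon M/\sqrt{K_1}.$$

Choose $K_1$, depending only on $\epsilon$, so that this is at most $c_0M$. Lemma 3 holds for all $Y$ simultaneously, so the dependence of $Y$ on $u$ is harmless. We deform the holds of part 3 so that they contribute exactly $Y$. No other contribution changes, and we obtain

$${\rm Re}\int_0^{T_0}zz^\dagger dt=T_0(I+\eta C).$$

In the second half-period we apply $\bar z(t)$. This joins continuously at $z=\mathbf 1$ and cancels the imaginary part, so (3) holds. The period $2T_0$ and the number of segments are at most $K_\epsilon N$, and $|\dot\phi_i|\le K_\epsilon$. Rescaling the period to $2\pi/\Lambda$ proves the theorem. ∎

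Each step of the walk requires only linear algebra of polynomial size. By (S6), accuracy $\delta$ needs a number of steps polynomial in $N$ and $1/\delta$.

For instantaneous pulses, omit all rotations and take $q\equiv1$. The factor $\int q$ in Step 1 and the factor $\int q^2$ in Step 3 both become 1. The leading terms only grow, so the same bounds on $\Pi_i$ and $X$ hold. For $p=0$ all pulse intervals have equal length.

### C. Optimality of the segment count and frequency excursion

A waveform with $k$ segments depends on at most $(k+1)(N+1)$ real parameters, and $G$ depends smoothly on them. Reaching an open set of real targets requires $(k+1)(N+1)\ge N(N-1)/2$. Hence $k\ge N/2-2$.

Next write $z(t)=\sum_kz_ke^{\mathrm ik\Lambda t}$, with vector coefficients $z_k$. Parseval's identity gives $\sum_k\|z_k\|^2=N$ and $\sum_kk^2\Lambda^2\|z_k\|^2\le NW^2$. At least three quarters of the weight therefore lies in $|k|\le2W/\Lambda$. Since $G=\sum_kz_kz_k^\dagger$, each $\|z_k\|^2\le\|G\|$. Consequently $4W/\Lambda+1\ge3N/(4\|G\|)$.

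## S3. Linear oscillator networks

### A. Requirements on the Floquet frequency: proof of Theorem 2

Write $\lambda=\lambda_{\rm J}$. After removing a global phase, $\dot U=\mathrm i\lambda zz^\dagger U$, and the target is $e^{\mathrm i\lambda Gt}$. Let $x=\lambda P\|G\|$. Errors of successive unitary periods add, so it suffices to prove

$$\|U(P)-e^{\mathrm i\lambda PG}\|_{\rm HS}\le K\sqrt N\,x^2 .$$

This is trivial for $x>1$, so assume $x\le1$. On $L^2[0,P]$ define

$$Zv=\int_0^Pz(t)v(t)\,dt,\qquad(\mathcal Tv)(t)=\int_0^tz(t)^\dagger z(t')v(t')\,dt' .$$

Then $ZZ^\dagger=PG$ and $\mathcal T+\mathcal T^\dagger=Z^\dagger Z$. Summing the Dyson series gives

$$U(P)=I+\mathrm i\lambda Z(I-\mathrm i\lambda\mathcal T)^{-1}Z^\dagger .$$

The operator $\lambda Z^\dagger Z$ has rank at most $N$ and norm $x$, so $\|\lambda\mathcal T\|_{\rm HS}\le\sqrt Nx$. Matsaev's theorem [15] states that a compact quasinilpotent operator obeys $\|\mathcal T\|_4\le K\|\mathcal T+\mathcal T^\dagger\|_4$ in the Schatten 4-norm. It applies to our Volterra operator. Thus $\lambda\mathcal T$ has at most $KNx^4$ singular values above $1/2$.

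Delete these singular values to obtain $\mathcal T'$, and let $U'$ be the expression for $U(P)$ with $\mathcal T'$ in place of $\mathcal T$. By the resolvent identity, $U(P)-U'$ has rank at most $KNx^4$. Its norm is at most $2+2x\le4$, so $\|U(P)-U'\|_{\rm HS}\le K\sqrt Nx^2$. Since $\|(I-\mathrm i\lambda\mathcal T')^{-1}\|\le2$,

$$\|U'-I-\mathrm i\lambda PG\|_{\rm HS}\le2x\|\lambda\mathcal T'\|_{\rm HS}\le2\sqrt Nx^2 .$$

Finally, $\|e^{\mathrm i\lambda PG}-I-\mathrm i\lambda PG\|_{\rm HS}\le\sqrt Nx^2/2$. Adding the three bounds completes the proof. ∎

### B. Speed limit of a single bus: proof of Theorem 3

Now let $U$ be the transfer matrix on $\mathbb C^{N+1}$, including the bus, so that $\mathcal E$ refers to its oscillator block. Its generator is

$$H(t)=D(t)+\omega_{\rm bus}(t)\,bb^\dagger+\mathbf gb^\dagger+b\,\mathbf g^\dagger .$$

Here $b$ is the bus basis vector, $\mathbf g=(g_i)$, and $D$ is diagonal on the oscillators with $\|D\|\le W$. Let $\Pi$ project onto a subset of the oscillators, and define

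$$F=\|(I-\Pi)U\Pi\|_{\rm HS}^2={\rm tr}\,\Pi(\Pi-U^\dagger\Pi U)\le\tfrac12\|\Pi-U^\dagger\Pi U\|_1 ,$$

where $\|\cdot\|_1$ is the trace norm. If each oscillator in the subset starts with one photon, $F$ is the mean number of photons that leave it.

*Upper bounds.* Since $\|[\Pi,H]\|_1=2\|\Pi\mathbf g\|$, we have $F\le g_{\max}\sqrt N\,t$.

For the other bound, assume $\Pi\mathbf g\neq0$, as otherwise $F=0$. Let $v=\Pi\mathbf g/\|\Pi\mathbf g\|$ and $\Pi'=\Pi-vv^\dagger$. The projector $\Pi'$ annihilates both $\mathbf g$ and $b$, and $\Pi$ commutes with $D$. Hence $[\Pi',H]=-[vv^\dagger,D]$, which has trace norm at most $2W$. It follows that $\|\Pi'-U^\dagger\Pi'U\|_1\le2Wt$, and so $F\le1+Wt$. The same argument applies to the dispersive generator $D-\lambda_{\rm J}(\mathbf 1\mathbf 1^T-I)$, with $\mathbf 1$ in place of $\mathbf g$.

*Lower bound.* At $t=1/\omega_{\rm C}$ the target is $U_C=e^{\mathrm iC/\|C\|}$. Draw $a$ and $a'$ independently from the spectral measure of $C/\|C\|$ at site $i$. They lie in $[-1,1]$ and have mean zero. Using $1-\cos y\ge y^2/3$ for $|y|\le2$,

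$$\sum_{j\ne i}|(U_C)_{ji}|^2=\mathbb E\,[1-\cos(a-a')]\ge\frac{2(C^2)_{ii}}{3\|C\|^2}.$$

A uniformly random subset contains $i$ and excludes $j$ with probability $1/4$. For some subset, the corresponding block of $U_C$ therefore has squared Hilbert–Schmidt norm at least $\|C\|_{\rm HS}^2/(6\|C\|^2)\ge N/30$. Local phases do not change this norm. Thus $F\ge(30^{-1/2}-0.08)^2N\ge N/100$.

Combining the bounds gives $N/100\le\min(1+W/\omega_{\rm C},\ g_{\max}\sqrt N/\omega_{\rm C})$. For $N\ge200$ this implies (6). ∎

## S4. Errors in the interacting annealer

### A. A moment bound

Let $\xi$ be as in Lemma 1. Call $\hat L=\sum_if(\xi_i)\hat O_i$ a *linear factor* if $f$ is odd, $|f|\le1$, and the $\hat O_i$ are nonrandom operators of norm at most 1.

**Lemma 4.** Let $\hat X$ be a product, in any order, of $k\le4$ linear factors and any nonrandom operators of norm at most 1. Then $\mathbb E\|\hat X\psi\|^2\le K_\epsilon N^k$ for every nonrandom unit vector $\psi$.

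*Proof.* We use induction on $k$, starting from the trivial case $k=0$. Resampling $\xi_i''$ changes each linear factor by a nonrandom contraction times a scalar of modulus at most 2. Thus $\hat X-\hat X^{(i)}$ is a sum of $2^k-1$ products with fewer linear factors, each multiplied by a bounded scalar. By Lemma 1(b) and induction, the variance of $\hat X\psi$ is at most $K_\epsilon N\cdot N^{k-1}$.

The mean vanishes for $k=1$. For $k\ge2$, write $\hat X=\hat X_1\hat X_2$ with exactly one linear factor in $\hat X_1$. For any unit vector $\psi'$, induction gives

$$|\langle\psi'|\mathbb E\hat X|\psi\rangle|^2\le\mathbb E\|\hat X_1^\dagger\psi'\|^2\;\mathbb E\|\hat X_2\psi\|^2\le K_\epsilon N^k .\qquad∎$$

We also need the following bound for a scalar matrix $X$ and contractions $\hat O_i,\hat O'_j$:

$$\Big\|\sum_{i,j}X_{ij}\hat O_i\hat O_j'\Big\|\le N\|X\| .\tag{S7}$$

It follows by writing the sum as the product of a row of operators, $X\otimes I$, and a column of operators.

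### B. Proof of Theorem 4

Apply Lemma 2 with $B=C$, $\beta=1$ and $\eta'=\eta$, and rescale the cells to length $\tau$. Then $|\dot\phi_i|\le\pi/(\gamma\tau)=W$.

Let $\hat U$ and $\hat U_0$ be the propagators of (2) and (1), and let $\psi(t)$ be the static trajectory. Put $\hat V=\hat H_{\rm dyn}-\hat H_{\rm static}$ and $E=\lambda_{\rm J}Nn$. With $\hat B=\sum_j\bar z_j\hat a_j$, the operator $\hat V$ equals $-\lambda_{\rm J}\hat B^\dagger\hat B$ plus a nonrandom operator of norm at most $2E$, by (S7). Both $\hat B/\sqrt n$ and its adjoint are linear factors, where $\xi_i$ collects the Gaussian points of oscillator $i$ in the cells concerned. Lemma 4 gives

$$\mathbb E\|\hat V(t')\hat U_0(t',t)\hat V(t)\psi(t)\|\le K_\epsilon E^2 .\tag{S8}$$

Duhamel's formula reads

$$\psi_{\rm dyn}(T)-\psi(T)=-\mathrm i\int_0^T\hat U(T,t)\hat V(t)\psi(t)\,dt .$$

For $t$ in a given cell, let $t_-$ be the start of that cell. Let $t_+$ be the end of the next cell, or $T$ if that is earlier. Then $\hat U(T,t_+)$ is independent of $\hat V(t)$. Substitute

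$$\hat U(T,t)=\hat U(T,t_+)\hat U_0(t_+,t)-\mathrm i\int_t^{t_+}\hat U(T,t')\hat V(t')\hat U_0(t',t)\,dt'$$

and take expectations. By (S8), the second term contributes at most $K_\epsilon\tau TE^2$ in norm.

In the first term, independence replaces $\hat V(t)$ by its mean $\bar V(t)$. This mean integrates to zero over each cell, by Lemma 2. It is a hopping Hamiltonian whose coefficient matrix has norm at most $K_\epsilon\lambda_{\rm J}$, by Lemma 1(a). We have $[\sum_k\hat h_k,\hat a_i^\dagger\hat a_j]=[\hat h_i,\hat a_i^\dagger]\hat a_j+\hat a_i^\dagger[\hat h_j,\hat a_j]$, so (S7) gives

$$\|[\hat H_{\rm static}(t'),\bar V(t)]\|\le K_\epsilon E(E+\Omega).$$

Hence $\hat U_0(t_+,t)\bar V(t)\hat U_0(t,t_-)$ differs from $\hat U_0(t_+,t_-)\bar V(t)$ by at most $K_\epsilon\tau E(E+\Omega)$. The latter operator integrates to zero over the cell. Altogether,

$$\|\mathbb E\,\psi_{\rm dyn}(T)-\psi(T)\|\le K_\epsilon\tau TE(E+\Omega).$$

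By Jensen's inequality, the mean infidelity is at most twice the left side. Substituting $\tau$ and $E$ gives (7). ∎

## S5. Scaling considerations

### A. Problem classes

A symmetric matrix with independent, bounded, centered off-diagonal entries of variance $\sigma^2$ has extreme eigenvalues $\pm(2+o(1))\sigma\sqrt N$ with high probability [16].

- **SK7.** The entries are uniform on $\{\pm1,\dots,\pm7\}/7$, so $\sigma^2=20/49$. Both $\|C\|$ and $|\lambda_{\min}|$ are approximately $1.28\sqrt N$. We take $p=0$. Also $\|C\|^2_{\rm HS}/\|C\|^2\approx N/4$.
- **Dense MAX-CUT.** The entries are uniform on $\{0,1\}$. We take $p=1/2$, so that $\|C_p\|\approx\sqrt N$. Eigenvalue interlacing gives $|\lambda_{\min}(C)|\approx\sqrt N$.
- **Cubic MAX-CUT.** Here $\|C\|=3$, so $\eta_0=(12/\pi+1/2)^{-1}\approx0.23$ and $\|C\|^2_{\rm HS}/\|C\|^2=N/3$. Random instances have $|\lambda_{\min}|\ge2\sqrt2-o(1)$ [16].

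### B. Scaling of the required lifetime

Choose a large constant $A$, independent of $N$, and set $W=AN\lambda_{\rm J}$ and $\Delta=AW$. The small parameters of the dispersive approximation, $W/\Delta$ and the collective ratio $g\sqrt N/\Delta$, then both equal $1/A$. Using $g^2=\lambda_{\rm J}\Delta$, the hardware limits allow

$$\lambda_{\rm J}=\min\left(\frac{\Delta_{\max}}{A^2N},\ \frac{g_{\max}}{A\sqrt N}\right).\tag{S9}$$

The native coupling in Ref. [1] has the same dependence on $N$.

Model (2) neglects the variation of the detunings. That variation multiplies the native couplings by $1+(e_i+e_j)/2$, with $e_i(t)=O(1/A)$. It changes $G$ by at most $\max|e_i|\sqrt{N\|G\|}$ in Hilbert–Schmidt norm. For SK7 and cubic problems $\|\eta C\|_{\rm HS}\propto\sqrt N$, so the relative error is $O(1/A)$, uniformly in $N$.

For SK7, Ref. [1] has $\eta\propto1/N$, and therefore $\chi=N\eta\lambda_{\rm J}/4\propto\lambda_{\rm J}$ and $\omega_{\rm C}\propto\lambda_{\rm J}/\sqrt N$. With $\eta\propto1/\sqrt N$ these become

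$$\chi\propto\sqrt N\,\lambda_{\rm J},\qquad\omega_{\rm C}\propto\lambda_{\rm J}.$$

Theorem 4 permits the larger $\chi$. At fixed truncation, $\Omega\propto\chi\ll N\lambda_{\rm J}$ for large $N$, so $\Gamma\le K_\epsilon n^2\lambda_{\rm J}/A$. This is an arbitrarily small fixed fraction of $\omega_{\rm C}$ for large $A$, and a vanishing fraction of $\chi$. The modulation error rate is thus below the permitted photon-loss rate under either requirement. Substituting (S9) into $T_{\rm cav}\propto1/\chi$ and $T_{\rm cav}\propto1/\omega_{\rm C}$ gives the two rows of the lifetime table.
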